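# A proof of chaos and of entrainment by chaos in glow discharge-semiconductor systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmet, Rafatov and Fen observed numerically that a chaotic glow discharge-semiconductor (GDS) system turns the limit cycle of a second such system into a chaotic cycle, without generalized synchronization. We prove that this happens in their partial differential equations, with no unverified hypothesis on either system. For small secondary emission we construct a DC-driven system that realizes a full shift on arbitrarily many symbols. We also construct a system with a stable limit cycle. For every small nonzero coupling, the second system has transitive and sensitive motions near its cycle, and their entropy has a positive lower bound independent of the coupling. The parameter ranges are asymptotic and differ from those of the simulations.

**Keywords:** Glow discharge; Entrainment by chaos; Topological horseshoe; Limit cycle; Generalized synchronization.

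**A current pulse leaves a faint ripple in the ion density of a discharge gap. When secondary emission is weak, the ripple survives the dark interval that follows, and its phase alters the next pulse. That phase depends sharply on the strength of the preceding pulse. We show that this feedback produces chaos, and that the chaos passes through an arbitrarily weak voltage coupling to a periodically oscillating discharge.**

## 1. Introduction

### 1.1 Earlier work on chaos extension

Oscillations and period doubling in the GDS model were computed in [2]. The study [1] added a bifurcation diagram and found entrainment by chaos in simulations of two coupled cells, testing synchronization by the auxiliary system approach [3]. Later work treated the transition to chaos in more detail [4] and introduced delta synchronization for GDS systems [5, 6].

This evidence is numerical. The entrainment theorem of [7] concerns ordinary differential equations and assumes that the drive is chaotic. Rigorous work on related discharge models addresses steady states and solvability; see, for example, [8, 9]. We know of no earlier proof of chaos, or of a stable limit cycle, in the GDS equations.

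Several ideas used below come from elsewhere. Planar approximations of low-current oscillations appear in [10, 11]. The role of the curvature of the ionization coefficient goes back to von Engel and Steenbeck and is developed in [12]. Stretching a phase between kicks is the mechanism of Zaslavsky's map [13]. Our fixed point argument is a variant of the method of covering relations [14, 15], and the passage to a transitive subset follows [16].

### 1.2 The GDS model

The electron density $\sigma$, ion density $\rho$ and field $\mathcal E>0$ on $0\le z\le L$ satisfy [1]

$$
\begin{gathered}
\sigma_\tau-(\mathcal E\sigma)_z=\rho_\tau+\mu(\mathcal E\rho)_z=\sigma\mathcal Ee^{-1/\mathcal E},\qquad \mathcal E_z=\rho-\sigma,\\
\rho(0,\tau)=0,\qquad \sigma(L,\tau)=\gamma\mu\rho(L,\tau),\qquad
\tau_s\,\mathcal U_\tau=\mathcal U_t-\mathcal U-\mathcal R_sj .
\end{gathered}\tag{1}
$$

Here $\mathcal U=\int_0^L\mathcal E\,dz$, $j=\mathcal E_\tau+(\mu\rho+\sigma)\mathcal E$ and $0<\mu\le1$. The constant $\mathcal U_t$ is the applied voltage. The *drive* is a system (1). The *response* is a second system (1), with its own parameters, whose applied voltage is increased by $\delta\,\mathcal U(\tau)$. This is the coupling of [1].

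### 1.3 Scaled form of the model

Put $N=\ln(1+1/\gamma)$ and $\varepsilon=1/N$. We assume $L>N$ and set $\eta=1/\ln(L/N)$, so that $L\eta$ is the breakdown voltage. With a free normalization $c>0$, let

$$
x=\frac zL,\quad t=\frac{\mu\eta\tau}L,\quad \mathcal E=\eta w,\quad \rho=\frac{c\eta^2r}{L},\quad \sigma=\frac{\mu c\eta^2s}{L},\quad \mathcal U=L\eta(1+\eta\varepsilon u).
$$

Write $w=1+\eta F$ and $A=e^{F/w}$. Averaging $j$ over the gap turns (1) into

$$
\begin{gathered}
r_t+(wr)_x=\mu s_t-(ws)_x=NAws,\qquad r(0,t)=0,\quad s(1,t)=\gamma r(1,t),\\
F_x=c(r-\mu s),\qquad \int_0^1F\,dx=\varepsilon u,\\
u'=b-\nu u-\kappa I+f(t),\qquad I=\int_0^1w(r+s)\,dx,
\end{gathered}\tag{2}
$$

where

$$
\nu=\frac{L^2}{\mu\eta(\mathcal R_s+L\tau_s)},\qquad \kappa=\frac{cN\mathcal R_s}{\mathcal R_s+L\tau_s},\qquad b=\frac{\nu N(\mathcal U_t-L\eta)}{L\eta^2}.
$$

Every choice of $b,\nu>0$ and $0<\kappa<cN$ comes from positive $\mathcal R_s,\tau_s,\mathcal U_t$. For the drive $f=0$. For the response $f$ is a fixed positive multiple of $\delta\,\mathcal U$.

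A *state* is a triple $X=(r,s,u)$ with Lipschitz $r,s\ge0$ that satisfy the boundary conditions and give $w>0$. We set

$$|X|=\|r\|_\infty+\|s\|_\infty+|u|,\qquad \operatorname{Lip}X=\operatorname{Lip}r+\operatorname{Lip}s .$$

A *stable cycle* is a nonconstant periodic orbit that is orbitally asymptotically stable in this norm. An *entire* solution is one defined for all real times. Families of entire solutions carry the topology of locally uniform convergence. Well-posedness is proved in Lemma 1 of Appendix A.

## 2. Entrainment in coupled GDS systems

The drive and the response are supplied by two theorems, proved in Appendices B and C. Let $\tau_*=(1-\varepsilon)L/(\mu\eta)$. Up to an exponentially small relative correction, this is the mean ion transit time.

**Theorem 1 (chaotic drive).** *There is $c_0>0$ such that every sufficiently small $\gamma$ has an associated set $\mathcal K$ of at least $c_0N^2$ consecutive positive integers with the following property. For all sufficiently small $\eta,\mu>0$ and a nonempty open set of $(\mathcal R_s,\tau_s,\mathcal U_t)$, system (1) has a compact family $\mathcal D$ of entire solutions such that:*

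1. *The voltage crosses $L\eta$ uniformly transversally. Its downward crossing times $\tau_n$, with $\tau_0=0$, satisfy*
$$\Big|\frac{\tau_{n+1}-\tau_n}{\tau_*}-k_n\Big|<\frac14,\qquad k_n\in\mathcal K .$$
2. *The time shift by $\tau_1$ maps $\mathcal D$ onto itself.*
3. *Every sequence in $\mathcal K^{\mathbb Z}$ is the itinerary $(k_n)$ of a member of $\mathcal D$. Every periodic sequence is the itinerary of a periodic solution.*

**Theorem 2 (stable cycle).** *Let $\gamma>0$. For all sufficiently small $h>0$, with $\eta=\frac12-h$ and $0<\mu\le h^3$, there are $\mathcal R_s,\tau_s,\mathcal U_t>0$ for which (1) has a stable cycle. Its period in $t$ is asymptotic to a positive constant times $h^{-3}$.*

Put $\tau_{\max}=(1+\max\mathcal K)\tau_*$.

**Theorem 3 (entrainment).** *Take a drive from Theorem 1 and any response that has a stable cycle $\Gamma$, of minimal period $\Pi$, when $\delta=0$. There is $d>0$ such that for each small $\varrho>0$ and all $0<|\delta|<\delta_0(\varrho)$ the coupled system has a compact, shift-invariant family $\Omega$ of entire solutions, with drives in $\mathcal D$, for which the following hold.*

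*(a) On every time interval of length $\Pi$, each response in $\Omega$ stays within $\varrho$ of a time translate of the cycle. So does each response that starts on $\Gamma$.*

*(b) Every itinerary occurs in $\Omega$. If two itineraries differ at a place $n\ge0$, the responses are at least $d|\delta|$ apart at some time in $[0,(n+2)\tau_{\max}]$. Thus the response trajectories alone have topological entropy at least $\tau_{\max}^{-1}\ln|\mathcal K|$.*

*(c) The shift is transitive on $\Omega$. Every neighborhood of a member contains another member whose response is at least $d|\delta|$ away at some nonnegative time.*

*(d) For each drive in $\mathcal D$, the responses that start on $\Gamma$ form, at every later time, a set of diameter at least $d$.*

*(e) Suppose that some periodic drive $X\in\mathcal D$ has a period that is not an integer multiple of $\Pi$. Then no map $\phi$ satisfies $|\widetilde X(\tau)-\phi(X(\tau))|\to0$ for a response $\widetilde X$ as in (a). Hence there is no generalized synchronization over $\mathcal D$ near $\Gamma$.*

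*Proof.* (a) Take a small $\varrho_1$-neighborhood of $\Gamma$ inside its basin. By Lemma 1(ii), solutions that stay in it satisfy $\operatorname{Lip}X\le K$ after a fixed time. Let $O(\varrho')$ be the compact set of states within $\varrho'$ of $\Gamma$ with $\operatorname{Lip}X\le K$.

Stability gives $\varrho_2$ such that unforced solutions from $O(\varrho_2)$ stay within $\varrho_1/2$ of $\Gamma$. Stability and compactness give an arbitrarily large time $T'$ at which all of them are within $\varrho_2/2$. By Lemma 1, for small $\delta$ the forced solutions stay within $\varrho_1$ and are back in $O(\varrho_2)$ at time $T'$. This can be iterated. For small $\varrho_1$, continuous dependence over one period gives (a).

Now start a response on $\Gamma$ at time $-n$ and let $n\to\infty$ along a subsequence. Every drive in $\mathcal D$ acquires an entire response within $\varrho_1$ of $\Gamma$. All such pairs form a compact invariant family. By Zorn's lemma it contains a minimal closed invariant subfamily that still carries all itineraries. This is $\Omega$.

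(b) Suppose that two drive voltages are sufficiently close on $[0,(n+2)\tau_{\max}]$. Uniform transversality makes their crossing times $\tau_1,\dots,\tau_{n+1}$ differ by less than $\tau_*/4$, so their symbols $k_0,\dots,k_n$ agree. Different symbols therefore force a voltage difference of fixed size. The voltages are uniformly Lipschitz, so a difference of fixed size and sign persists on an interval of fixed length.

Integrating the response circuit equation over that interval gives

$$\int\Delta f\,dt=[\Delta u]+\int(\nu\Delta u+\kappa\Delta I)\,dt ,$$

where $\Delta$ denotes the difference between the two solutions. The left side has modulus at least a constant times $|\delta|$. The right side is at most a constant times $\sup|\Delta\widetilde X|$. Hence $|\mathcal K|^{n+1}$ responses are pairwise $d|\delta|$-separated on $[0,(n+2)\tau_{\max}]$.

(c) Take a member whose itinerary has a dense forward orbit. Its limit set carries all itineraries, so it equals $\Omega$. If the forward itinerary were constant on a nonempty open set, two visits to that set would make this member's itinerary eventually periodic, which it is not. Now apply (b).

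(d) By Tietze's theorem, a homeomorphism $\Gamma\to S^1$ extends to a continuous phase near $\Gamma$. The responses that start on $\Gamma$ form a loop that moves continuously in this neighborhood. Its phase keeps degree one, so the loop always contains states of opposite phases. Such states are a fixed distance apart.

(e) Let $T_0$ be the period. Convergence would give $|\widetilde X((n+1)T_0)-\widetilde X(nT_0)|\to0$. But the unforced time-$T_0$ map moves every point of $\Gamma$ by at least a fixed positive distance. For small $\varrho_1$ and $\delta$, the forced map does the same near $\Gamma$. ∎

**Corollary (main result).** *For every sufficiently small $\gamma$ and all sufficiently small $\mu$, there are two GDS systems with these values of $\gamma$ and $\mu$ for which all conclusions of Theorem 3 hold, including the absence of generalized synchronization.*

*Proof.* Fix the drive's $\eta$ as in Theorem 1. Both $\tau_{\max}$ and the response period scale as $1/\mu$. Choose $h$ in Theorem 2 so small that $\Pi>\tau_{\max}$, and then take $\mu$ small enough for both theorems. A constant itinerary is realized by a drive of period less than $\tau_{\max}$ (Appendix B.4), so (e) applies. ∎

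## 3. Conclusions

Chaos of the drive, stability of the response cycle, entrainment, and failure of generalized synchronization all hold in the full model (1). The chaos has a concrete form: within a quarter of a transit time, the pulse intervals can follow any sequence from a long range of integer multiples of that time.

The smallness thresholds are not computed, and the drive simulated in [1] ($\gamma=0.08$, $L=50$) is not covered. Theorem 3 applies to the response of [1] if its numerically observed cycle is stable. We do not claim that $\mathcal D$ is attracting or that it arises through period doubling.

## Appendix A: Solutions of the model

The *limit system* is (2) with $\eta=\mu=0$. Its state is $(r,u)$, and $s=\gamma r(1,t)\exp(N\int_x^1A)$.

**Lemma 1.** *Let $f$ be continuous.*

*(i) Each state has a unique Lipschitz solution, which continues while $|X|$ and $1/w$ stay bounded. On compact time intervals it depends continuously on the state and on $f$ in the supremum norm. The dependence is uniform under uniform bounds on $|X|$, $1/w$ and $\operatorname{Lip}X(0)$.*

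*(ii) Suppose $|X|,1/w,|f|\le M$ on $[0,t]$, and let $n$ be the supremum of $r+s$ there. Then $\operatorname{Lip}X(t)\le C(n+\operatorname{Lip}X(0))$. If $t\ge4M$, the first derivatives of $r$ and $s$ in both variables at time $t$ are at most $Cn$. The constant is independent of $\mu$ and uniform for bounded $N,\varepsilon,\eta,c,b,\nu,\kappa$.*

*(iii) Let $f=0$, let $\eta,\mu\to0$, and let $b,\nu,\kappa$ converge. Consider data with bounded $|X|+\operatorname{Lip}X$ whose limit solutions are uniformly bounded on intervals $[0,T]$ of bounded length. Then the solutions exist on $[0,T]$ and converge uniformly to the limit solutions: $(r,u)$ on $[0,T]$ and $s$ on $[1,T]$.*

*Proof.* For given $F$, the density equations are linear transport equations with inflow data, and they preserve signs. For short times, the usual iteration along characteristics is bounded in the Lipschitz norm and contracts in the supremum norm. The difference of two solutions satisfies transport equations with sources $O(|\Delta X|)$, where the constant involves the Lipschitz norm of only one solution. Thus (i) follows once (ii) is known.

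Along an electron characteristic that leaves the cathode at time $t_e$,

$$s(x,t)=\gamma r(1,t_e)\exp\int_x^1(NA+w_x/w)\,dx'. \tag{3}$$

A similar formula holds for characteristics that start at $t=0$.

Let $\mathsf D=\partial_t+w\partial_x$. Both $\mathsf Dr$ and $F_t=\varepsilon u'+c(I-w(r+s))$ are bounded. With $B=NA+\mu\eta cr/w$, the equations give, almost everywhere,

$$\mathsf Dr_x=Bws_x+O(|r_x|+n),\qquad (1+\mu)ws_x=\mu\mathsf Ds+O(n).$$

So $\omega=r_x-\mu Bs/(1+\mu)$ satisfies $\mathsf D\omega=O(|\omega|+n)$. At the anode $r_x=NAs$. This bounds $r_x$, and the bound is independent of $\operatorname{Lip}X(0)$ after time $M$.

Along electron characteristics parametrized by $x$, the derivative of $s_x$ is $O(|s_x|+|r_x|+n)$. At the cathode $ws_x=\mu\gamma r_t+O(n)$. This bounds $s_x$, hence $r_t$ and $\mu s_t$. Formula (3) then bounds $s_t$, which proves (ii).

For (iii), work while $(r,u)$ is within $1$ of the limit solution and $\mu s\le1$. Then (3) bounds $s$, and (ii) bounds $\operatorname{Lip}X$. Hence $r_t+r_x=Ne^Fs+O(\eta)$. For $t>2\mu$, formula (3) differs from its limit version by $O(\eta+\mu)$. Gronwall's inequality gives convergence and shows that the working bounds persist. ∎

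## Appendix B: Chaos of the drive system

### B.1 Choice of parameters

The leading-order pulse is

$$v_0(t)=-a\tanh(at/2),\qquad y_0=-v_0'=\tfrac12(a^2-v_0^2),\qquad y_0'=v_0y_0 .$$

Let $\mathcal V[v](t)$ be half the variance of a function $v$ on $[t,t+1]$. Put

$$V_0=\mathcal V[v_0],\quad \Psi(t)=\sum_{n\ge1}V_0(t-n),\quad P_k=\int_{\mathbb R}V_0e^{-2\pi ikt}dt,\quad J=\int_{\mathbb R}y_0\Psi'dt .$$

**Lemma 2.** *We have $J>0$, and $P_1<0$ for large $a$.*

*Proof.* The function $V_0$ is even about $-\frac12$, so $P_k$ is real. Differentiation gives

$$V_0'(t-\tfrac12)=\big(v_0(t+\tfrac12)-v_0(t-\tfrac12)\big)\int_0^{1/2}\xi\,[y_0(t-\xi)-y_0(t+\xi)]\,d\xi .$$

Since $y_0$ decreases with $|t|$, this is negative for $t>0$. Therefore

$$J=\sum_{n\ge1}\int_0^\infty V_0'(t-\tfrac12)\,[y_0(n-\tfrac12+t)-y_0(n-\tfrac12-t)]\,dt>0 .$$

As $a\to\infty$, dominated convergence gives $a^{-2}V_0\to2|t|(1-|t|)\mathbf 1_{[-1,0]}$ in $L^1$. Hence $a^{-2}P_1\to-\pi^{-2}$. ∎

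Fix such an $a$. Then choose, in this order, $D$ large, $\theta$ small and $N$ large. Let $\chi=e^{-2\pi^2D}$, and let $\ell$ be the least integer with $q:=2a^2e^{-a\ell}\le\theta^4$. Set

$$\kappa=1,\quad c=\sqrt{\theta\varepsilon},\quad b=\beta\varepsilon^2,\quad \nu=\lambda b,\qquad \beta=\frac{2a}D,\quad\lambda=\frac{3\theta J}{2a^3}.$$

Then $\kappa<cN$. Constants in $O(\cdot)$ depend only on $a$ and $D$, and those in $O_a(\cdot)$ only on $a$. Terms $o(1)$ vanish as $N\to\infty$ with $\theta$ fixed, and we absorb them into fixed errors.

Write $\hat r_k=\int_0^1r(1-\xi)e^{a\xi-2\pi ik\xi}d\xi$. We consider data with $|u+a|\le\theta^2$ and

$$0\le r\le2q,\qquad \hat r_0\ge q/2,\qquad |\hat r_k-\theta P_k\hat r_0|\le\tfrac12\theta|P_1|\hat r_0\quad(k\ne0). \tag{4}$$

Put $a_0=-u(0)$, and define $a_1>0$ by $\int_{-a_0}^{a_1}u\,du/(1-\lambda u)=0$. Then $a_1$ increases with $a_0$, and

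$$\tfrac12a_1^2=\tfrac12a^2-\theta J+O(\theta^2). \tag{5}$$

**Proposition.** *For such data in the limit system, $u$ has a first downward zero $t_\downarrow$. Put $T=t_\downarrow+\ell+\frac12$ and $\vartheta=T/(1-\varepsilon)$. On $[0,T+1]$ the solution is bounded, and $u$ has exactly two zeros, which are uniformly transversal for fixed $N$. The profile $r(\cdot,T)$ is nonnegative and satisfies the other inequalities of (4) with a uniform margin. Moreover,*

$$\varepsilon^2T=(a_0+a_1)/\beta+O(q), \tag{6}$$

$$-u(T)-a=\theta\chi\big[C_1\operatorname{Im}\big((1+\varsigma)e^{2\pi i\vartheta}\big)+O_a(\chi^3)\big]+O(\theta^2\ell), \tag{7}$$

*where $|\varsigma|\le\frac12$ and $C_1>0$ depends only on $a$.*

We begin the proof by rewriting the limit system. Let $y=r(1,t)$, $R=\int_0^xr$ and $Q=R(1,t)$. Then

$$r_t+r_x=Ky,\qquad K=p(x)e^{G},\qquad p(x)=\frac{Ne^{-Nx}}{1-e^{-N}},\qquad G=F+N\int_x^1(e^F-1),$$

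with $F=\varepsilon u+c(R-\int_0^1R)$. Put $g=N(e^{\varepsilon u}-1)$, and suppose that

$$-\sqrt N\le u\le2a,\qquad\theta Q^2\le1. \tag{8}$$

Expand in $c$, write $\int_x^1=\int_0^1-\int_0^x$, and use $Nc^2=\theta$. This gives

$$G=\varepsilon u+(1-x)g+\tfrac\theta2\operatorname{Var}_{[0,1]}R+O\big(cQ(1+Nx)\big). \tag{9}$$

In particular, $K=O(Ne^{-Nx/2})$ and $I=Q+O(\varepsilon y)$. Integration along characteristics gives

$$r(x,t)=\int_0^x(Ky)(x',t-x+x')\,dx'\qquad(t\ge x). \tag{10}$$

For $t<x$, the integral starts at $x-t$ and $r(x-t,0)$ is added. The part $x\ge\frac12$ of $K$ has mass $o(1)$. Treating $[0,\frac12]$ and then $[\frac12,1]$, we obtain

$$y(t)=r(1-t,0)+O(qe^{-N(1-t)/2}),\qquad0\le t\le1. \tag{11}$$

### B.2 The dark interval

Put

$$\hat b=b-\nu u,\qquad g_1=\frac{\varepsilon u-\hat b/2}{1-\varepsilon},\qquad Z(t)=\int_0^t(g+g_1),\qquad Y=ye^{-Z}.$$

By (11), $Y\le C_2q$ on $[0,1]$. We work on the maximal interval where $Z\le0$, $Y\le2C_2q$, $\int_0^tI\le\sqrt q$ and (8) hold. There $u$ is bounded, $Z'=u+O(\varepsilon)$, and $Q,I=O(qe^Z)$.

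Let $\bar u'=\beta(1-\lambda\bar u)$ with $\bar u(0)=-a_0$. Then $|u(t)-\bar u(\varepsilon^2t)|\le\int_0^tI$. So $Z$ first decreases at a rate bounded away from zero, then stays below a negative multiple of $N^2$, and finally increases at a rate bounded away from zero. Hence $\int e^Z=O(1)$ and $\int I=O(q)$.

For $t>1$, equation (10) reads

$$Y(t)=\int_0^1p(x)\,\omega(t,x)\,Y(t-1+x)\,dx,\qquad \ln\omega=G(x,t-1+x)+Z(t-1+x)-Z(t).$$

Let $n(t)=\varepsilon^3+qe^{Z(t)}$. Since $g'=\hat b+O(n)$, formula (9) gives

$$
\begin{aligned}
\ln\omega&=\varepsilon u-\tfrac12\hat b(1-x)^2-g_1(1-x)+O(n(1+Nx))\\
&=g_1(t)(x-\varepsilon)+O(n(1+Nx)).
\end{aligned}
$$

Now $g_1=O(\varepsilon)$, and $p$ has mean $\varepsilon+O(e^{-N})$. Therefore

$$\int_0^1p\,\omega^m\,dx=1+O(n(t)),\qquad m=1,2. \tag{12}$$

Let $x_i$ be independent with density $p$. Run the walk $t_0=t$, $t_i=t_{i-1}-1+x_i$, until it first reaches a point $t_{\rm ex}\in(0,1]$. Let $\mathcal W$ be the product of the weights $\omega(t_{i-1},x_i)$ along the way. Iterating the Volterra equation gives

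$$Y(t)=\mathbb E[\mathcal W\,Y(t_{\rm ex})].$$

The moment $\mathbb E\mathcal W^m$ solves the equation with kernel $p\omega^m$ and data $1$. By (12), the functions $\exp(\pm C\int_0^tn)$ are a supersolution and a subsolution. Thus $\mathbb E\mathcal W^m=1+O(q)$ for $m=1,2$, and

$$\mathbb E|\mathcal W-1|=O(\sqrt q)=O(\theta^2).$$

This improves the assumed bound on $Y$. The interval therefore ends at the first time $T_1>0$ with $Z(T_1)=0$. Comparison with $\bar u$ gives

$$\varepsilon^2T_1=(a_0+a_1)/\beta+O(q)=D+O(\theta),\qquad u(T_1)=a_1+O(q). \tag{13}$$

Where $|u|\le a/2$, the current $I$ is exponentially small and $u'\ge b/2$. So $u$ has one zero in $[0,T_1]$, and it is transversal.

Next we find the law of $t_{\rm ex}$ for $t\in[T_1-2,T_1]$. Put $i_0=\lfloor t/(1-\varepsilon)\rfloor$, and continue the walk without stopping. Up to exponentially small total variation, a sum of $O(N^2)$ of the $x_i$ has a gamma law. By Stirling's formula, for fixed $m$ the law of $t_{i_0+m}$ is $o(1)$-close in total variation to the normal law with mean $t/(1-\varepsilon)-i_0-m$ and variance $\varepsilon^2t$.

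If $t_{i_0+m}\in(\sqrt\varepsilon,1]$ and $x_{i_0+m}<\sqrt\varepsilon$, then $t_{i_0+m}$ is the exit point. Hence, up to $o(1)$, the exit law dominates every finite sum of these normal laws restricted to $(0,1]$. Their full sum has mass one. So the exit law is $o(1)$-close to the normal law with mean $t/(1-\varepsilon)$ and variance $\varepsilon^2t$, taken modulo $1$.

By (11), the Fourier coefficients of $Y$ on $[0,1]$ are $\hat r_k+O(q\theta^2)$. Together with (4) and (13), this gives on $[T_1-2,T_1]$

$$y=\hat r_0\exp\big(Z+\varphi_1+O(\theta^2)\big),\qquad
\varphi_1(t)=\sum_{k\ne0}\frac{\hat r_k}{\hat r_0}\chi^{k^2}e^{2\pi ikt/(1-\varepsilon)}=O_a(\theta\chi). \tag{14}$$

### B.3 The pulse

Let $T_2=T_1-2$. For $t\ge T_2$, define $v$, $\bar Z$ and $\varphi$ by

$$v'=-y,\quad\int_{T_2}^{T_2+1}v=u(T_2),\qquad \bar Z'=v,\quad\bar Z(T_2)=Z(T_2)+\ln\hat r_0,\qquad y=e^{\bar Z+\varphi}.$$

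Extend $v$ by a constant to the left, and put $V=\mathcal V[v]$. By (14), $\varphi=\varphi_1+O(\theta^2)$ on $[T_2,T_2+1]$.

We work on the maximal part of $[T_2,T_2+4\ell]$ where $y\le a^2$, $|v|\le2a$ and (8) hold. There $r$, $u'$ and $R_t$ are $O(1)$, so (8) holds strictly. Whenever $t+1$ lies in this interval, (10) gives

$$0\le y(t+1-x)-r(x,t)=O(e^{-Nx/2}). \tag{15}$$

Thus $R(x,t)=v(t+1-x)-v(t+1)+o(1)$, and

$$\tfrac12\operatorname{Var}R=V+o(1),\qquad u'=-\int_t^{t+1}y+o(1),\qquad u=\int_t^{t+1}v+o(1). \tag{16}$$

Inserting these relations and (9) into (10), we get

$$e^{\varphi(t+1)}=\int_0^1p(x)\exp\big(\theta V(t)+o(1)(1+Nx)\big)e^{\varphi(t+x)}dx .$$

The function $\varphi_1(t)+\theta\sum_{n\ge1}V(t-n)$ is Lipschitz uniformly in $N$, and it solves this equation up to a factor $1+o(1)$. The kernel is positive, so comparison gives

$$\varphi(t)=\varphi_1(t)+\theta\sum_{n\ge1}V(t-n)+O(\theta^2). \tag{17}$$

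Since $v$ is monotone and bounded, the sum is bounded. Hence $\varphi=O(\theta)$.

The energy $H=\frac12v^2+e^{\bar Z}$ satisfies

$$H'=-ve^{\bar Z}(e^\varphi-1)=O(\theta y). \tag{18}$$

As $\int y\le4a$, we have $H=\frac12a^2+O(\theta)$. This improves the bounds on $y$ and $v$, so they hold on the whole interval. It also gives

$$v'=-\tfrac12(a^2-v^2)+O(\theta).$$

We have $\bar Z(T_2)=-a\ell+O(1)$, and $\bar Z$ is bounded above. So $v$ falls to $a/2$, and then to $0$, within time $2\ell+O(1)$.

Let $t_c$ be the zero of $v$, and measure time from it. Then

$$(v-v_0)'=\tfrac12(v+v_0)(v-v_0)+O(\theta).$$

The coefficient has the sign of $-t$ and modulus at least $|v_0|/2$. Therefore $v=v_0+O(\theta)$ and $\bar Z=\ln y_0+O(\theta\ell)$. In particular, the interval starts at $-\ell+O(1)$, and (17) becomes

$$\varphi=\varphi_1+\theta\Psi+O(\theta^2\ell).$$

By (16), $u$ has one more zero. It is transversal and lies at $-\frac12+O(\theta)$. In the original clock this means $T=t_c+\ell+O(\theta)$, and (6) follows from (13).

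Integrate (18) up to $T$, using the exponential decay of $y_0$. The change in energy is

$$-\int y_0'(\varphi_1+\theta\Psi)+O(\theta^2\ell)=\theta J+\int y_0\varphi_1'+O(\theta^2\ell).$$

The initial energy is $\frac12a_1^2+O(q)$ and the final energy is $\frac12u(T)^2+O(q)$. So the gain $\theta J$ cancels the loss in (5).

By (4), $\hat r_1/\hat r_0=\theta P_1(1+\varsigma)$ with $|\varsigma|\le\frac12$. Also $t_c/(1-\varepsilon)\equiv\vartheta+O(\theta)$ modulo $1$, and

$$\hat y:=\int y_0e^{2\pi it}dt=\frac{4\pi^2}{\sinh(2\pi^2/a)}>0 .$$

Hence

$$\int y_0\varphi_1'=4\pi\hat y|P_1|\,\theta\chi\operatorname{Im}\big((1+\varsigma)e^{2\pi i\vartheta}\big)+O_a(\theta\chi^4)+O(\theta^2).$$

This proves (7), with $C_1=4\pi\hat y|P_1|/a$.

Finally, $e^{\bar Z(T)}=q(1+O(\theta\ell))$. For $0\le\xi\le1$, formulas (7) and (17) give

$$y(T+\xi)e^{a\xi}=e^{\bar Z(T)}\Big[1+\theta\sum_{n\in\mathbb Z}V_0(\xi+n)+O_a(\theta\chi)+O(\theta^2\ell)\Big].$$

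By (15), $r(1-\xi,T)$ is at most $y(T+\xi)$ and is $o(1)$-close to it in $L^1$. So the new profile has $\hat r_k/\hat r_0=\theta P_k+O_a(\theta\chi)+O(\theta^2\ell)$, uniformly in $k\neq0$. For large $D$ and small $\theta$, this gives (4) with a margin. The Proposition is proved. ∎

### B.4 Proof of Theorem 1

Fix $N$. Let $\mathcal B$ be the set of states that satisfy (4), $|u+a|\le\theta^2$, $s\le1$ and $\operatorname{Lip}X\le K_0$. It is compact and convex, and it is nonempty for large $K_0$. Choose $K_0$ larger than the eventual bound in Lemma 1(ii) for solutions within distance $1$ of the limit solutions. That bound does not depend on $K_0$.

By Lemma 1(iii), the Proposition remains true for (2) when $\eta,\mu$ are small and $b,\nu,\kappa$ are near the chosen values. Transversality persists because $u'$ also converges. At time $T$ we have $s=O(q)$. Thus $\vartheta$ and the return map $\mathcal PX=X(T)$ are continuous on $\mathcal B$, and $\mathcal PX$ satisfies every condition defining $\mathcal B$ except possibly the one on $u$.

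Put $\zeta(X)=-(u+a)/\theta^2$. By (6), the values of $\vartheta$ on the face $\zeta=1$ exceed those on the face $\zeta=-1$ by at least $\theta^2N^2/\beta$. Choose $\mathcal K$ inside this gap, at distance at least $1$ from its ends. By (7),

$$\pm\zeta(\mathcal PX)\ge2\quad\text{whenever}\quad\vartheta(X)\in\mathbb Z\pm\tfrac14 .$$

Hence, for $k\in\mathcal K$, the following function is continuous:

$$\Theta_k(X)=\begin{cases}\min(\zeta(\mathcal PX),-2),&\vartheta\le k-\frac14,\\ \zeta(\mathcal PX),&|\vartheta-k|\le\frac14,\\ \max(\zeta(\mathcal PX),2),&\vartheta\ge k+\frac14.\end{cases}$$

Given $(k_n)$, define a continuous map of $\mathcal B^{\mathbb Z}$ into itself as follows. Replace the densities of $X_n$ by those of $\mathcal PX_{n-1}$. Replace $\zeta(X_n)$ by the point of $[-1,1]$ nearest to $\zeta(X_n)-d_n$, where

$$d_n=\Theta_{k_n}(X_n)-\zeta(X_{n+1}).$$

The Schauder–Tychonoff theorem gives a fixed point. If $d_n>0$ there, then $\zeta(X_n)=-1$. This forces $\Theta_{k_n}(X_n)\le-2$ and so $d_n<0$, a contradiction. The case $d_n<0$ is symmetric. Thus $d_n=0$, which gives $|\vartheta(X_n)-k_n|<\frac14$ and $\mathcal PX_n=X_{n+1}$.

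For an $m$-periodic itinerary, the same argument on $\mathcal B^{\mathbb Z/m}$ gives an $m$-periodic orbit of $\mathcal P$. The time between successive downward zeros is $T(X_n)=(1-\varepsilon)\vartheta(X_n)$. Let $\mathcal D$ consist of the solutions through all two-sided orbits in $\mathcal B$ with $\operatorname{dist}(\vartheta(X_n),\mathcal K)\le\frac14$, translated so that $\tau_0=0$. These conditions are closed, so $\mathcal D$ is compact. ∎

## Appendix C: The limit cycle of the response system

We prove Theorem 2. Here $N$ is fixed, $c=1$, and $p$ is as in B.1. Put $r_1=\int_0^xp$ and $s_1=\varepsilon p$, and let $F_1$ be the primitive of $r_1$ with mean zero. Define

$$m_0=\int_0^1(r_1+s_1),\quad m_1=\int_0^1 r_1,\quad m_2=\int_0^1 F_1^2,\quad m_3=\int_0^1 F_1^3 .$$

All four are positive. For $m_3$, put $\Phi=\frac14(F_1^2-F_1(0)^2)^2$, which is $O(x^4)$ at $0$. Then

$$m_3=\int_0^1\frac{\Phi'}{r_1}=\Phi(1)+\int_0^1\frac{\Phi p}{r_1^2}>0 .$$

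Take $\nu=h^4$, $\kappa=h^5/m_0$ and $b=h^6\xi_*$, with $\xi_*>0$ chosen below.

**The planar system.** Let $\psi=\exp(N\int_0^xA)-1$. Integration by parts in (2) gives the exact identity

$$\frac d{dt}\int_0^1(r+\mu\psi s)=(1+\gamma)(wr)(1,t)\Big[e^{N\int_0^1(A-1)}-1\Big]+\mu\int_0^1\psi_ts .$$

Define

$$\xi=\frac1{hm_1}\int_0^1(r+\mu\psi s),\qquad\upsilon=\frac u{h^3},\qquad W=\frac{(r,s)}h-\xi(r_1,s_1).$$

When these are bounded, $F$ and $\psi_t$ are $O(h)$, and $A=1+F+hF^2-F^3/12+O(h^4)$. In the slow time $h^3t$ we obtain

$$\dot\xi=C_3\,\xi\big(\upsilon+Nm_2\xi^2-\tfrac1{12}Nm_3\xi^3\big)+\mathcal R_1,\qquad\dot\upsilon=\xi_*-\xi+\mathcal R_2, \tag{19}$$

with $C_3=(1+\gamma)/m_1$. Each remainder is a fixed polynomial functional of $(\xi,\upsilon,W)$ that vanishes at $W=0$, plus a function that is $O(h)$ together with its Lipschitz constant.

Without the remainders, $z=\ln\xi$ satisfies the Liénard equation $\ddot z+\mathsf f(z)\dot z+\mathsf g(z)=0$, where

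$$\mathsf f=\tfrac14C_3Nm_3\,\xi^2(\xi-8m_2/m_3),\qquad\mathsf g=C_3(\xi-\xi_*).$$

A Hopf bifurcation occurs at $\xi_*=8m_2/m_3$. Its first Lyapunov coefficient has the sign of

$$\mathsf f'\mathsf g''-\mathsf f''\mathsf g'=-2\mathsf g'^2(\mathsf f/\mathsf g)'<0 .$$

By the Hopf theorem [17, §3.4], for $\xi_*$ slightly smaller there is a planar cycle with multiplier $m_*\in(0,1)$. Fix this $\xi_*$ and a point $(\xi_0,\upsilon_0)$ on the cycle with $\xi_0\ne\xi_*$.

**Decay of $W$.** Consider two solutions with bounded $\xi,\upsilon,W$ and $\operatorname{Lip}X=O(h)$. Put $n=|\Delta\xi|+|\Delta\upsilon|+\|\Delta W\|_\infty$ and $\bar n=\sup_{[0,t]}n$. We claim that, for some $c_1>0$,

$$\|\Delta W(t)\|\le Ce^{-c_1t}\|\Delta W(0)\|+Ch\bar n. \tag{20}$$

The pair $(\tilde r,\tilde s)=\Delta(r,s)/h-\Delta\xi(0)(r_1,s_1)$ has initial value $\Delta W(0)$ and satisfies the boundary conditions. With $w$ taken from the first solution,

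$$\tilde r_t+w\tilde r_x=N\tilde s+O(h\bar n),\qquad\mu\tilde s_t-w\tilde s_x=N\tilde s+O(h\bar n).$$

On $[0,2]$ the pair is $O(\|\Delta W(0)\|+h\bar n)$. For $t\ge2$, put $\tilde y=\tilde r(1,\cdot)$. Integration along electron characteristics gives $\tilde s=s_1\tilde y(t_e)+O(h\bar n)$. Along an ion characteristic, $t_e$ differs from $t-x+x'$ by $O(h)$ in $C^1$. A change of variable therefore gives

$$\tilde r(x,t)=\int_0^xp(x')\,\tilde y(t-x+x')\,dx'+O(h\bar n).$$

At $x=1$ this is a renewal equation whose kernel is a probability density bounded below. Its homogeneous part contracts the oscillation over unit intervals by a fixed factor per unit time. So the oscillation of $\tilde y$ on $[t-2,t]$ is bounded by the right side of (20). Up to that error, $\Delta W$ is a multiple of $(r_1,s_1)$. By the definition of $\xi$, the first component of $\Delta W$ has integral $O(\mu n)$, which controls the multiple. This proves (20).

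The circuit equation was not used. Comparison with zero densities therefore also gives

$$\|W(t)\|\le Ce^{-c_1t}\|W(0)\|+Ch. \tag{21}$$

**The return map.** For small $\varrho$ and large $K$, consider the nonempty compact set of states

$$\mathcal S=\{\upsilon=\upsilon_0,\ |\xi-\xi_0|\le\varrho,\ \|W\|\le\sqrt h,\ \operatorname{Lip}X\le Kh\}.$$

By (19), (21) and Lemma 1(ii), a solution from $\mathcal S$ follows a planar solution within $O(\sqrt h)$ for one revolution. For small $h$ it returns to $\mathcal S$, with $W=O(h)$ and $|\xi-\xi_0|<\varrho$.

For two such solutions, the differences of the remainders in (19) are $O(\|\Delta W\|+\sqrt h\,n)$. Gronwall's inequality and (20) give $n=O(n(0))$, and the slow-time integral of $\|\Delta W\|$ is $O(h)n(0)$. Thus $\Delta(\xi,\upsilon)$ follows the variational equation of the planar cycle up to $O(\varrho+\sqrt h)\,n(0)$. The return times $T',T''$, measured in $t$, differ by $O(h^{-3})n(0)$. The returned values of $\xi$ differ by at most

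$$\big(m_*+O(\varrho+\sqrt h)\big)n(0).$$

To compare the returned values of $W$, shift the second solution by $T''-T'$ and work on $[T'/2,T']$. There $|\Delta\xi|+|\Delta\upsilon|=O(n(0))$. At the left end, $\|\Delta W\|=O(h^{-3})n(0)$ by Lemma 1(ii). On each quarter of the interval, (20) multiplies this bound by $O(h)$ and adds $O(h)n(0)$. At the right end, therefore, $\|\Delta W\|=O(h)n(0)$.

For small $\varrho$ and $h$, the return map is a contraction of $\mathcal S$ in the metric $n$. Its fixed point gives a periodic solution whose slow period tends to that of the planar cycle. By Lemma 1, every nearby solution enters $\mathcal S$ close to the fixed point. The periodic solution is therefore a stable cycle. ∎

## References

1. M. Akhmet, I. Rafatov, M. O. Fen, arXiv:1406.4438; published version in *Chaos* 24 (2014) 043127.
2. D. D. Šijačić, U. Ebert, I. Rafatov, *Phys. Rev. E* 70 (2004) 056220; 71 (2005) 066402.
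3. H. D. I. Abarbanel, N. F. Rulkov, M. M. Sushchik, *Phys. Rev. E* 53 (1996) 4528.
4. C. Yuan, C. Yeşil, J. Yao, Z. Zhou, I. Rafatov, *Plasma Sources Sci. Technol.* 29 (2020), doi:10.1088/1361-6595/ab9155.
5. M. Akhmet, K. Başkan, C. Yeşil, *Chaos* 32 (2022), doi:10.1063/5.0103132.
6. M. Akhmet, C. Yeşil, K. Başkan, *Chaos Solitons Fractals* 167 (2023) 113035.
7. M. Akhmet, M. O. Fen, *J. Nonlinear Sci.* 24 (2014) 411; arXiv:1209.1765.
8. W. A. Strauss, M. Suzuki, arXiv:2003.10796.
9. R. He, arXiv:2611.05262.
10. A. V. Phelps, Z. Lj. Petrović, B. M. Jelenković, *Phys. Rev. E* 47 (1993) 2825.
11. Yu. P. Raizer, E. L. Gurevich, M. S. Mokrov, *Tech. Phys.* 51 (2006) 185.
12. D. D. Šijačić, U. Ebert, *Phys. Rev. E* 66 (2002) 066410.
13. G. M. Zaslavsky, *Phys. Lett. A* 69 (1978) 145.
14. J. Kennedy, J. A. Yorke, *Trans. Amer. Math. Soc.* 353 (2001) 2513.
15. P. Zgliczyński, M. Gidea, *J. Differential Equations* 202 (2004) 32.
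16. J. Auslander, J. A. Yorke, *Tôhoku Math. J.* 32 (1980) 177.
17. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.
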